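\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\genmem}{\mathsf{GenMem}}
\newcommand{\chrmem}{\mathsf{ChrMem}}
\newcommand{\source}{\mathsf{source}}
\newcommand{\target}{\mathsf{target}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\due}{\mathsf{due}}
\newcommand{\AT}{\mathsf{AT}}

\title{A short proof of the infinite separation between general and chromatic memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note, we give a short proof of a theorem of Kozachinskiy: for some winning condition over finitely many colors, 2 states of general memory suffice to play optimally in all finite arenas, while no fixed number of states of chromatic memory does. Our example is a safety condition over three colors, defined with a single counter.
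\end{abstract}

\section{Introduction}

How much does a player have to remember in order to win a game on a graph? This question is basic for reactive synthesis, where a strategy is a controller and its memory is the state space of the controller. The answer depends on what the memory is allowed to observe.

In the games that we consider, Protagonist and Antagonist build an infinite path in a finite edge-colored graph, called an \emph{arena}. Protagonist wins if the colors along this path form a word from a given set $W$, called a \emph{winning condition}. Her memory is a finite automaton which runs alongside the game. A \emph{general} memory reads the edges that are played, and a \emph{chromatic} memory reads just their colors. We write $\genmem(W)$ and $\chrmem(W)$ for the number of states that these two kinds of memory need for optimal play in all arenas.

\subsection*{Kopczy\'{n}ski's question and the infinite gap}

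Clearly, $\genmem(W)\le\chrmem(W)$. Kopczy\'{n}ski~\cite{kop} asked whether equality always holds. Casares~\cite{casares} showed that it does not: for each $n\ge 2$, he found a Muller condition over $n$ colors for which the two quantities are $2$ and $n$. Casares, Colcombet and Lehtinen~\cite{ccl} then obtained a gap which is exponential in the number of colors, and Bouyer, Fijalkow, Randour and Vandenhove~\cite{bfrv} separated the two quantities by a regular safety condition. All these conditions are $\omega$-regular, so they have finite $\chrmem$ by the theorem of B\"uchi and Landweber~\cite{bl}. Thus, they do not settle the following question.

\begin{question}[\cite{koz}]
\label{q}
Over a finite set of colors, does finiteness of $\genmem(W)$ imply finiteness of $\chrmem(W)$?
\end{question}

Kozachinskiy gave a negative answer.

\begin{theorem}[\cite{koz}]
\label{main}
For some finite set $C$ and some $W\subseteq C^\omega$, we have $\genmem(W)=2$ and $\chrmem(W)=+\infty$.
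\end{theorem}

His proof is the only earlier one known to us. Its colors are five monotone maps on an infinite partial order, the ``rope ladder'', and Protagonist has to keep the trajectory of a point bounded. For the upper bound, he first makes a winning strategy uniformly bounded, using K\H{o}nig's lemma and removal of cycles, and then compresses it to two states. For the lower bound, he builds two of the five maps by diagonalization against all finite automata.

We prove Theorem~\ref{main} with a different condition:
\begin{quote}
\emph{A counter starts at $0$. The colors $a$ and $b$ increase it by $1$, and the color $c$ decreases it by $1$. The colors played when the counter is at $0$ must be $a,b,a,b,\ldots$, in this order.}
\end{quote}
The worst value of the counter at a node is the least one, and it exists for every winning strategy. So the first stage of the upper bound is no longer needed. Neither is the diagonalization: for $n=k!$, every chromatic memory with $k$ states is fooled by the words $a^nc^nb^nc^n$ and $a^{2n}c^nb^nc^{2n}$.

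Our contribution is this condition, and the remaining techniques are known. We compare histories by the rope ladder order of~\cite{koz}. Our 2-state strategy imitates the worst histories at each node, as in the second stage of the upper bound there. This idea goes back to Colcombet, Fijalkow and Horn~\cite{cfh}, who used it to characterize the general memory of safety conditions. The shape of our lower-bound arena, with two paths followed by a choice, also appears in~\cite{koz} and~\cite{bfrv}. We do not rely on any result of these papers.

Section~\ref{sec:prel} fixes the terminology, and Section~\ref{sec:def} introduces our condition. Theorem~\ref{main} follows from the two bounds that are proved in Sections~\ref{sec:upp} and~\ref{sec:low}.

\subsection*{Further questions}

The new example has three colors instead of five, and it answers two questions left open in~\cite{koz}. First, it is a safety condition, that is, it is given by a set of forbidden finite prefixes. This solves Problem~1 of that paper. Second, our upper bound does not use finiteness of the arena, so the answer to Question~\ref{q} is negative over infinite arenas as well.

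The other two problems of~\cite{koz} ask for an infinite gap with a prefix-independent $W$, and for an infinite gap with $\genmem(C^\omega\setminus W)$ also finite. We do not treat them here.

\section{Preliminaries}
\label{sec:prel}

We work in the model of~\cite{koz}. As usual, $C^*$ and $C^\omega$ are the sets of finite and of infinite words over $C$.

\subsection{Arenas}

An \emph{arena} over a set of colors $C$ consists of a finite non-empty set of nodes $V$, split into Protagonist's nodes $V_P$ and Antagonist's nodes $V_A$, and of a finite set of edges $E\subseteq V\times C\times V$. The components of an edge are its source, its color and its target. Each node must be the source of some edge.

A \emph{path} is a finite or infinite sequence of edges, each starting where the previous one ends. There is also an empty path $\lambda_v$ at each node $v$. We write $\source(p)$ for the first node of a path $p$ and, when $p$ is finite, $\target(p)$ for its last node.

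\subsection{Strategies}

A \emph{strategy} $S$ of Protagonist maps each finite path $p$ with $\target(p)\in V_P$ to an edge leaving $\target(p)$. A path is a \emph{play with $S$} if $e=S(p)$ for each of its prefixes $pe$ such that $e\in E$ and $\source(e)\in V_P$. Every finite play with $S$ extends to an infinite one.

\subsection{Memory structures}

A \emph{memory structure} consists of a finite set of states $M$, an initial state, and a transition function $\delta\colon M\times E\to M$. It is \emph{chromatic} if $\delta(m,e)$ depends only on $m$ and on the color of $e$. The \emph{state after} a finite path is the state reached from the initial one by reading the edges of this path.

A strategy $S$ has \emph{$k$ states of general memory} if there are a memory structure with $k$ states and a function $\move\colon V_P\times M\to E$ such that we always have $S(p)=\move(\target(p),m)$, where $m$ is the state after $p$. If the structure can be taken chromatic, then $S$ has \emph{$k$ states of chromatic memory}.

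\subsection{Winning conditions and memory complexity}

Let $W\subseteq C^\omega$. A strategy $S$ is \emph{winning from} a node $v$ if the colors of each infinite play with $S$ starting at $v$ form a word of $W$. It is \emph{optimal} if it is winning from every node from which some strategy is winning. By $\genmem(W)$ we denote the least $k\ge 1$ such that every arena over $C$ has an optimal strategy with $k$ states of general memory, or $+\infty$ if there is no such $k$. The same definition with chromatic memory gives $\chrmem(W)$.

\section{The ``Alternating Takeoff'' Condition}
\label{sec:def}

Let $C=\{a,b,c\}$. The \emph{height} $h(x)$ of a word $x\in C^*$ is the number of $a$'s and $b$'s in $x$ minus the number of $c$'s. An occurrence of a letter in a word is a \emph{takeoff} if the prefix preceding it has height $0$.

\begin{definition}
A finite or infinite word over $C$ is \textbf{legal} if its takeoffs alternate between $a$ and $b$, starting with $a$. The \textbf{Alternating Takeoff} condition $\AT\subseteq C^\omega$ is the set of legal infinite words.
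\end{definition}

The number of takeoffs may be finite. For example, the following word, with its takeoffs underlined, belongs to $\AT$:
\[
\underline{a}\,b\,c\,c\;\underline{b}\,c\;\underline{a}\,a\,a\,a\ldots
\]
An infinite word is legal if and only if all its finite prefixes are, so $\AT$ is a safety condition. Legal finite words have non-negative height, since $c$ is never a takeoff in them.

For $x\in C^*$, let $\due(x)$ be the letter which is due at the next takeoff: it is $a$ if $x$ has an even number of takeoffs, and $b$ otherwise. For legal $x,y\in C^*$, we write
\[
x\preceq y \quad\iff\quad h(x)<h(y)\ \text{ or }\ \big(h(x),\due(x)\big)=\big(h(y),\due(y)\big).
\]
This relation is transitive. It says that $y$ is at least as good for Protagonist as $x$, in the following sense.

\begin{fact}
\label{mono}
Let $x\preceq y$ be legal words, and let $d\in C$. If $xd$ is legal, then $yd$ is legal and $xd\preceq yd$.
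\end{fact}

\begin{proof}
If $h(x)<h(y)$, then $h(y)>0$, so appending $d$ to $y$ creates no takeoff. Hence $yd$ is legal, and $h(xd)<h(yd)$. Otherwise, $x$ and $y$ have the same height and the same due letter. These two values determine whether appending $d$ is legal, and they determine the new height and the new due letter.
\end{proof}

\section{Upper Bound on the General Memory}
\label{sec:upp}

\begin{proposition}
\label{upper}
$\genmem(\AT)\le 2$.
\end{proposition}

\begin{proof}
Fix an arena. We apply the notions of Section~\ref{sec:def} to paths through their colors. Let $U$ be the set of nodes from which Protagonist can win. Choose a winning strategy for each of them, and let $S$ follow the one chosen for the first node of the path. Let $P$ be the set of finite plays with $S$ that start in $U$. All plays in $P$ are legal.

Suppose that some play in $P$ ends at a node $v$, and consider those of least height among such plays. For each $m\in\{a,b\}$, let $r(v,m)$ be one of these lowest plays, chosen with due letter $m$ if possible. Then
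\begin{equation}
\label{lowest}
r\big(\target(p),\due(p)\big)\preceq p\qquad\text{for every } p\in P.
\end{equation}
Indeed, if $p$ is not one of the lowest plays at its target, then the left-hand side has smaller height. If it is, then both sides have the same height and the same due letter.

\medskip
\textbf{The strategy.} We define a strategy $T$ with memory states $a$ and $b$, of which $a$ is initial. At a node $v$ and in a state $m$, it acts as if the history were $r(v,m)$:
\[
\move(v,m)=S\big(r(v,m)\big),\qquad \delta(m,e)=\due\big(r(\source(e),m)\,e\big).
\]
Where $r$ is undefined, moves and transitions are arbitrary.

\medskip
\textbf{Why it wins from $U$.} Let $q$ be a finite play with $T$ that starts in $U$, let $v=\target(q)$, and let $m$ be the state after $q$. We show by induction on the length of $q$ that
\[
q \text{ is legal},\qquad r(v,m)\text{ is defined},\qquad r(v,m)\preceq q.
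\]
If $q$ is empty, then $q\in P$ and $m=a=\due(q)$, so this follows from~\eqref{lowest}.

Now assume the claim for $q$, and let $qe$ be a play with $T$. Put $p=r(v,m)$. Then $pe\in P$, because either $v$ is Antagonist's node or $e=\move(v,m)=S(p)$. In particular, $pe$ is legal. By Fact~\ref{mono}, $qe$ is legal and $pe\preceq qe$. The state after $qe$ is $m'=\due(pe)$, so~\eqref{lowest} gives
\[
r(\target(e),m')\preceq pe\preceq qe.
\]
This completes the induction. Thus, every infinite play with $T$ from $U$ has only legal prefixes, which means that $T$ is optimal.
\end{proof}

\begin{remark}
Lowest plays exist because heights of legal words are natural numbers. Hence the proof applies without changes to infinite arenas, even to infinitely branching ones.
\end{remark}

\section{Lower Bound on the Chromatic Memory}
\label{sec:low}

\begin{proposition}
\label{lower}
$\chrmem(\AT)=+\infty$.
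\end{proposition}

\begin{proof}
Fix $k\ge 1$, put $n=k!$, and let
\[
x=a^{n}c^{n}b^{n}c^{n},\qquad y=a^{2n}c^{n}b^{n}c^{2n}.
\]
Both words have height $0$. The takeoffs of $x$ are $a,b$. The only takeoff of $y$ is its first letter $a$, since the heights after its four blocks are $2n,n,2n,0$. Therefore $xa^\omega$ and $yb^\omega$ are legal, while $xb$ and $ya$ are not.

Our arena consists of two paths from $s$ to $t$, which spell $x$ and $y$ and share no inner nodes, and of two loops at $t$, colored $a$ and $b$. Protagonist controls only $t$.
\begin{center}
\begin{tikzpicture}[thick]
\node[draw,circle,minimum size=0.8cm] (s) at (0,0) {$s$};
\node[draw,rectangle,minimum size=0.8cm] (t) at (6,0) {$t$};
\draw[->,dashed] (s) to[bend left=20] node[above] {$x=a^nc^nb^nc^n$} (t);
\draw[->,dashed] (s) to[bend right=20] node[below] {$y=a^{2n}c^nb^nc^{2n}$} (t);
\path[->] (t) edge[loop above] node {$a$} (t);
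\path[->] (t) edge[loop below] node {$b$} (t);
\end{tikzpicture}
\end{center}
She can win from $s$, but to do so, her first move must be $a$ after $x$ and $b$ after $y$.

Take any chromatic memory structure with at most $k$ states. If we start in any state and keep reading one color $d$, then within $k\le n$ steps we enter a cycle. Its length is at most $k$, and hence divides $n$. So $d^n$ and $d^{2n}$ act on the states in the same way, and consequently so do $x$ and $y$. A strategy with this memory makes the same move after both paths, and therefore is not winning from $s$. Thus $\chrmem(\AT)>k$ for every $k$.
\end{proof}

Finally, a memory structure with one state is chromatic, so Proposition~\ref{lower} also rules out $\genmem(\AT)=1$. By Proposition~\ref{upper}, we get $\genmem(\AT)=2$. This proves Theorem~\ref{main} with $W=\AT$.

\end{document}
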